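# Chiral symmetry breaking beyond the BCS approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The microscopic picture of chiral symmetry breaking in the Generalised Nambu–Jona-Lasinio model rests on a BCS state, whose corrections are believed to be small at large $N_c$ for any confining potential $r^\alpha$ with $0<\alpha\le2$. Here we compare this state with the exact vacuum, on a spatial lattice and with the infinite-volume limit taken first. We prove that the BCS vacuum becomes exact at large $N_c$ if and only if $\alpha<2$. For the widely used harmonic oscillator potential we find the exact vacuum energy and condensate at every $N_c$. They are those of free quarks, and the condensate vanishes in the chiral limit. For $1\le\alpha<2$ the condensate survives at large $N_c$, but there is no $1/N_c$ expansion: the relative correction to the vacuum energy is at least of order $\ln N_c/N_c$ for linear confinement and $N_c^{\alpha-2}$ for steeper potentials.

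**Keywords:** chiral symmetry, confinement, quark models, large number of colours, thermodynamic limit, pions

**Nomenclature**

| | |
|---|---|
| BCS | Bardeen–Cooper–Schrieffer |
| GNJL | Generalised Nambu–Jona-Lasinio |
| SBCS | Spontaneous breaking of chiral symmetry |

## Objectives

- Sec. 1 reviews the problem and earlier work.
- In Sec. 2, the model is defined and the results are stated.
- In Sec. 3, the required properties of the BCS vacuum are derived.
- In Sec. 4, this vacuum is shown to be exact at large $N_c$ for $\alpha<2$.
- In Sec. 5, we estimate the cost of screening the colour dipole moment.
- In Sec. 6, this estimate is applied to the harmonic oscillator and other steep potentials.
- In Sec. 7, the logarithmic correction for linear confinement is established.
- In Sec. 8, we discuss the consequences for the chiral pion.

## 1. Introduction

In the GNJL model, quark colour charges interact through an instantaneous confining potential. The vacuum is described by a BCS state, and the mass-gap equation for this state reappears as the bound-state equation for a massless pion; see the review [1] and the original works [2–6]. The instability of the chirally symmetric state within the BCS family was proved in [2]. The step from this family to the true vacuum relies on counting powers of $N_c$. The resulting picture is held to be the same for all potentials $r^\alpha$ with $0<\alpha\le2$ [1,5,6].

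This counting does not control the dependence on the volume, and there are reasons for caution. Infrared divergences cancel in colour singlets at leading order [7], but confining potentials produce long-range van der Waals forces between singlets [8]. Ring diagrams are also known to change the model strongly in a medium [9]. We know of no earlier treatment of these effects in the exact infinite-volume vacuum.

The aim of this paper is to give one. The main new results are the exact solution at $\alpha=2$ and the failure of the $1/N_c$ expansion for $\alpha\ge1$. Both follow from rigorous variational bounds. The sources of the techniques are cited where they are used.

## 2. The model and its exact vacuum

We write $N\equiv N_c\ge2$ and place the model of [1] on a cube $\Lambda\subset\mathbb Z^3$ of side $L$ with free boundaries:
$$H=\psi^\dagger h_\Lambda\psi-\frac1{2C_F}\sum_{x,y}V(x-y)\rho^A_x\rho^A_y,\qquad V(r)=\sigma|r|^\alpha .\tag{1}$$
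Here $\rho_x^A=\psi_x^\dagger T^A\psi_x$, $\operatorname{tr}T^AT^B=\delta^{AB}/2$ and $C_F=(N^2-1)/2N$. The operator $h_\Lambda$ is the restriction to $\Lambda$ of
$$h=\mathbf h(p)\cdot\Gamma,\qquad \mathbf h=(\sin p_1,\sin p_2,\sin p_3,m),\qquad\Gamma=(\boldsymbol\alpha,\beta).$$
This discretisation keeps chiral symmetry exact at $m=0$, at the price of fermion doubling. Since $\sigma>0$ is arbitrary, all lattice spacings are covered. We use $\int_p$ for the Brillouin-zone average. Positive constants $C,c$ may depend on $\alpha,\sigma,m$, but not on $N$ or $L$.

The Hamiltonian acts on colour singlets, where $-V(x-y)$ may be replaced by
$$K(x,y)=V(x)+V(y)-V(x-y).$$
For $\alpha=2$, $K=2\sigma\,x\cdot y$. For $\alpha<2$, with $W(k)\propto|k|^{-3-\alpha}$,
$$V(r)=\int W(k)(1-\cos k r)\,d^3k,\qquad K=\int W(k)(e^{ikx}-1)(e^{-iky}-1)\,d^3k.\tag{2}$$
Thus $K$ is positive semidefinite and the interaction is non-negative.

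Let $\mathsf E_L$ be the lowest singlet energy. A product of singlets in disjoint cubes, each with a definite quark number, has additive energy. Therefore
$$e_N=\lim_{L\to\infty}\mathsf E_L/L^3=\inf_L\mathsf E_L/L^3 .\tag{3}$$
Let $\Sigma_N(m)$ be any limit point of $-\langle\psi^\dagger\beta\psi\rangle/L^3$ in ground states. Since $e_N$ is concave in $m$, $\Sigma_N$ lies between the one-sided derivatives of $-e_N$.

Consider now a Slater state $\Omega$ in which every colour fills the range of the same projector $P$. It is a singlet. For traceless colour matrices $a,b$, Wick's theorem gives
$$\langle\psi_x^\dagger a\psi_x\rangle=0,\qquad\langle\psi_x^\dagger a\psi_x\,\psi_y^\dagger b\psi_y\rangle=\operatorname{tr}(ab)\big(\delta_{xy}\operatorname{tr}P_{xx}-|P_{xy}|^2\big),\tag{4}$$
where $|P_{xy}|$ is the Hilbert–Schmidt norm of a $4\times4$ block. Its energy is $N\mathcal E[P]$, with
$$\mathcal E[P]=\operatorname{Tr}hP+\tfrac12\sum_{x,y}V(x-y)|P_{xy}|^2 .$$

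The BCS states have $P=\frac12(1-n(p)\cdot\Gamma)$ with $n(p)\in S^3$. In the continuum, $n=(\hat p\cos\varphi_p,\sin\varphi_p)$, where $\varphi_p$ is the chiral angle. Let $e_{\rm BCS}$ be the infimum of $\mathcal E$ per site over these states, and let $e_0=-2\int_p|\mathbf h|$ be the free value. The correlation energy per site is
$$\delta_N=Ne_{\rm BCS}-e_N .$$
A $1/N$ expansion requires $\delta_N=O(1)$.

**Theorem 1.** Let $0<\alpha<2$ and $m>0$. Then
$$0\le\delta_N\le CN^{1-(2-\alpha)/9},\qquad\lim_{N\to\infty}\Sigma_N/N=2\int_p n_4,$$
where $n$ is the BCS minimiser. Moreover, $\liminf_{m\to0}\int_pn_4>0$.

**Theorem 2.** Let $\alpha=2$. For every $N\ge2$, $\sigma>0$ and $m\ge0$, one has $e_N=Ne_0$. Hence for $m>0$
$$\Sigma_N(m)=2Nm\int_p|\mathbf h|^{-1},$$
which vanishes in the chiral limit.

**Theorem 3.** Let $m>0$ and let $N$ be large. Then $\delta_N\ge c\ln N$ for $\alpha=1$, and $\delta_N\ge cN^{\alpha-1}$ for $1<\alpha<2$.

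## 3. The mass-gap equation and the BCS vacuum

In this section $\alpha<2$ and $m>0$. We shall need the potential flattened at a distance $R\ge1$,
$$V_R(r)=w(0)-w(r),\qquad w(r)=\frac{\sigma\alpha}{\Gamma(1-\alpha/2)}\int_0^Re^{-r^2/s^2}s^{\alpha-1}ds .$$
It has the form (2) with an integrable weight $W_R$ that increases to $W$, and $0\le V-V_R\le CR^{\alpha-2}r^2$. On functions of $p$ it acts as
$$(V_Rf)(p)=\int W_R(k)\,[f(p)-f(p+k)]\,d^3k ,$$
while $w$ acts as convolution with a smooth positive kernel.

**Existence.** The functional $-2\int_p\mathbf h\cdot n-\frac12\int_pn\cdot wn$ is weakly continuous on $\{|n|\le1\}$, so it has a minimiser. Replacing $n_4$ by $|n_4|$ does not increase it. Then $(2\mathbf h+wn)_4\ge2m$, and minimality forces $n=(2\mathbf h+wn)/|2\mathbf h+wn|$. Thus $n$ is a smooth unit field with $n_4>0$. With $2E_p=|2\mathbf h+wn|-w(0)$, it obeys
$$(2E_p+V_R)\,n=2\mathbf h,\qquad 2E_p=2\mathbf h\cdot n-\int W_R(k)[1-n(p)\cdot n(p+k)]\,d^3k .\tag{5}$$
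At $m=0$, the fourth component is the pion equation $[2E_p+V]\sin\varphi_p=0$ of [1].

Write a test function as $f=n_4g$. Then Eq. (5) gives
$$\langle f,(2E+V_R)f\rangle=\int_p\frac{2m}{n_4}|f|^2+\frac12\int_p\!\int W_R\,n_4(p)n_4(p+k)|g(p)-g(p+k)|^2d^3k\ \ge\ 2m\|f\|^2.\tag{6}$$

**Regularity.** We use a maximum principle in the spirit of [10]. Let a prime denote a shift of $p$ by $a$, and put $u=n-n'$. Subtracting the two copies of Eq. (5) gives
$$(E+E'+V_R)u+(E-E')(n+n')=2(\mathbf h-\mathbf h').$$
Since $u\perp n+n'$, taking the product with $u/|u|$ yields $(E+E'+V_R)|u|\le2|a|$ wherever $u\neq0$.

For $g=\sqrt{n_4n_4'}$, the Cauchy–Schwarz inequality gives $wg\le\frac g2(wn_4/n_4+wn_4'/n_4')$. Hence $(E+E'+V_R)g\ge2m$. Comparing the two inequalities at a maximum of $|u|/g$, we obtain
$$|n(p+a)-n(p)|\le|a|/m .\tag{7}$$
As $R\to\infty$, a subsequence of $n$ therefore converges uniformly, and so does $E_p$. Equations (5) and (7) and the lower bound in (6) hold also at $R=\infty$, with $n_4\ge0$ and bounded $E_p$.

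**Global minimality.** We expand around the BCS state, as in the Hartree–Fock theory of the Dirac sea [11]. For a periodic density matrix $0\le\gamma\le1$ define, with all traces and sums per site,
$$\mathcal E_R[\gamma]=\operatorname{Tr}h\gamma+\tfrac12\sum V_R|\gamma_{xy}|^2+\tfrac12w(0)\operatorname{Tr}(\gamma-\gamma^2),\qquad e^R=\mathcal E_R[P].$$
Put $Q=\gamma-P$. By Eq. (5), the part of the first two terms linear in $Q$ is $\operatorname{Tr}E(1-2P)Q=\operatorname{Tr}E(Q^2+\gamma-\gamma^2)$. Therefore
$$\mathcal E_R[\gamma]-e^R=\operatorname{Tr}EQ^2+\tfrac12\sum V_R|Q_{xy}|^2+\operatorname{Tr}\big(E+\tfrac12w(0)\big)(\gamma-\gamma^2)\ \ge\ m\operatorname{Tr}Q^2 .\tag{8}$$
For the inequality, apply Eq. (6) to each column $x\mapsto Q_{xy}$ with the origin moved to $y$, and note that $2E+w(0)>0$. At $R=\infty$ the same holds for projectors, without the last term.

Thus $n$ is the unique BCS minimiser. Uniqueness implies that $\vec n=(n_1,n_2,n_3)$ is odd in $p$. By Eq. (8), $n$ depends continuously on $m$, so $\partial_me_{\rm BCS}=-2\int_pn_4$. By Eq. (5), $n$ is not constant. Finally, using the minimiser for $V_R$ as a trial state for $V$, together with Eq. (7), gives
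$$e_{\rm BCS}-e^R\le CR^{\alpha-2}.\tag{9}$$

**Restriction to a cube.** Write $P=U\frac{1-\beta}2U^\dagger$ with $U=e^\Theta$ and $\Theta=\frac12\arccos(n_4)\,(\boldsymbol\alpha\cdot\vec n/|\vec n|)\beta$. The generator is a smooth function of $n$ on the closed hemisphere, so it is Lipschitz in $p$. Define
$$U_\Lambda=\exp(1_\Lambda\Theta1_\Lambda),\qquad P_\Lambda=U_\Lambda\tfrac{1-\beta}2U_\Lambda^\dagger .$$
Tile the lattice with copies of $\Lambda$. Let $\Theta'$ be the block-diagonal part of $\Theta$, and let $Q$ be the resulting change of $P$.

With $X^k=e^{ikx}Xe^{-ikx}$, both generators satisfy $\|X^k-X\|\le C\min(|k|,1)$. By Duhamel's formula, $Q$ is an integral of terms $X(\Theta'-\Theta)Y$, where $X,Y$ are bounded and obey the same estimate. In the Hilbert–Schmidt norm per site it follows that, with $Z=\Theta'-\Theta$,
$$\|Q\|_2\le C\|Z\|_2,\qquad\|Q^k-Q\|_2\le C\|Z^k-Z\|_2+C\min(|k|,1)\|Z\|_2 .$$
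Integrate the square of the second bound against $W$. A fraction at most $C|r|/L$ of the bonds with displacement $r$ is cut by the tiling, so Eq. (8) gives
$$0\le\frac{\mathcal E[P_\Lambda]}{L^3}-e_{\rm BCS}\le C\sum_r|r|^\alpha\min(1,|r|/L)\,|\Theta(r)|^2 .\tag{10}$$
Here $\sum r^2|\Theta(r)|^2<\infty$. By dominated convergence, the right-hand side is $o(1)$ for all $\alpha<2$, and $o(L^{\alpha-2})$ for $1<\alpha<2$. In particular, $\delta_N\ge0$.

Since $\|Q\|_2\to0$ and $n$ is not constant, for large $L$ we also have
$$I[P_\Lambda]\ge cL^3,\qquad\text{where }\ I[P]\equiv\sum_{x,y}|x-y|^2|P_{xy}|^2 .\tag{11}$$

**The chiral limit.** The instability found in [2] persists on the lattice at any coupling. Suppose that $\int_pn_4\to0$ along a sequence $m\to0$. Let $\phi\ge0$ be smooth, radial and supported near $p=0$. Equations (5) and (6) imply, for any finite $R$,
$$\sigma\langle\phi,(-\Delta)^{\alpha/2}\phi\rangle+C\|\phi\|^2\ge\iint\phi(p)^2\,W_R(p-q)\,[1-n(p)\cdot n(q)]\,d^3p\,d^3q,$$
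with $C$ independent of $m\le1$. We used that periodising a non-negative function lowers the form on the left.

The $n_4n_4$ term tends to zero. For the remaining components, note that $W_R$ is a positive mixture of Gaussians. On any pair of spheres it acts on harmonics of degree $l$ through modified spherical Bessel functions $i_l$, which are positive and decrease with $l$. Since $\vec n$ is odd and $|\vec n|\le1$, replacing $\vec n(p)\cdot\vec n(q)$ by $\hat p\cdot\hat q$ lowers the right-hand side.

Let $m\to0$ and then $R\to\infty$. The right-hand side becomes $\sigma\kappa_1\int\phi^2|p|^{-\alpha}$, where $(-\Delta)^{\alpha/2}\hat p=\kappa_1|p|^{-\alpha}\hat p$. Shrinking $\phi$ by dilations removes the term $C\|\phi\|^2$. Thus $\kappa_1\le\kappa_H$, the sharp fractional Hardy constant, which is approached on such functions [12]. With $s=\alpha/2$,
$$\kappa_1=\frac{4^s\,\Gamma(\frac12+s)}{\sqrt\pi\,\Gamma(2-s)},\qquad\kappa_H=4^s\frac{\Gamma^2(\frac34+\frac s2)}{\Gamma^2(\frac34-\frac s2)} .$$
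These agree at $s=0$. Concavity of the digamma function $\psi_0$ gives
$$\partial_s\ln(\kappa_1/\kappa_H)\ge\psi_0(\tfrac12)+\psi_0(2)-2\psi_0(\tfrac34)=1+4\ln2-\pi>0 .$$
This contradiction proves the last assertion of Theorem 1.

## 4. The limit of a large number of colours

Since $W\ge W_R$, on singlets
$$H\ge H_R=\psi^\dagger h_\Lambda\psi+\frac1{2C_F}\sum_{x,y}w(x-y)\rho_x^A\rho_y^A .$$
We bound $H_R$ from below on the whole Fock space. Note that $\|w\|_1\equiv\sum_rw\le CR^{3+\alpha}$ and $\sum_r\sqrt w\le CR^{3+\alpha/2}$.

Let $\mu,\nu$ label site and spin, let $F_{\mu\nu}=\sum_a\psi^\dagger_{\nu a}\psi_{\mu a}$, and let $\mathcal N_x$ be the quark number at $x$. The Fierz identity reads
$$2\rho_x^A\rho_y^A=(N\delta_{xy}+4)\mathcal N_x-\sum_{\mu\in x,\,\nu\in y}F_{\mu\nu}^\dagger F_{\mu\nu}-\frac{\mathcal N_x\mathcal N_y}N .\tag{12}$$
Let $X_e$ run over the Hermitian real and imaginary parts of all $F_{\mu\nu}$, with weights $w_e=w(x-y)$. These operators have norm at most $N$, and their commutators are again bilinears, of norm $O(N)$.

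In any state, $\gamma=\langle F\rangle/N$ satisfies $0\le\gamma\le1$. Apply Eq. (8) to its periodic repetition. Together with Eq. (12), this gives
$$\langle H_R\rangle\ge NL^3e^R-\frac1{2N}\sum_ew_e\operatorname{Var}X_e-C\|w\|_1L^3 .\tag{13}$$

We control the variances by averaging over sources, as in the approximating Hamiltonian method [13]. The Falk–Bruch inequality [14] implies that, in the Gibbs state of a Hamiltonian $\mathcal H$ at inverse temperature $t$,
$$\operatorname{Var}X\le\tfrac12\sqrt{\chi\,\langle[X,[\mathcal H,X]]\rangle}+\chi/t .$$
Here $\chi$ is minus the second derivative of the free energy with respect to a source for $X$.

Take $\mathcal H=H_R+\sum_e\phi_eX_e$, with $\phi_e$ independent and uniform on $|\phi_e|\le\eta w_e/\|w\|_1$, where $\eta\le1$. Three estimates follow.

- As $t\to\infty$, $\langle H_R\rangle$ exceeds the lowest eigenvalue of $H_R$ by at most $CN\eta L^3$.
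- The first derivative of the free energy is bounded by $N$, so the average of $\chi_e$ over $\phi_e$ is at most $N\|w\|_1/(\eta w_e)$.
- By Eq. (12), the double commutator has norm at most $CN\|w\|_1$.

Average Eq. (13) over the sources, let $t\to\infty$, and use Eq. (9). The result is
$$\delta_N\le C\big(NR^{\alpha-2}+N\eta+R^{6+3\alpha/2}\eta^{-1/2}\big).$$
The choice $R=N^{1/9}$, $\eta=R^{\alpha-2}$ gives the bound in Theorem 1.

The concave functions $e_N/N$ thus converge to the differentiable function $e_{\rm BCS}$. Their one-sided derivatives then converge as well, which completes the proof of Theorem 1.

## 5. Screening of the colour dipole

We now construct states below the BCS energy, for any $\alpha\le2$ and $m>0$. The idea is to measure the colour dipole moment of the whole cube. The measurement reduces its fluctuations, and its mean value turns out to be harmless.

**External charges never lower the energy.** For real functions $f_j$ on $\Lambda$ and real numbers $q_j^A$, consider
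$$H(q)=\psi^\dagger h_\Lambda\psi+\frac1{2C_F}\sum_{j,A}\Big(\sum_xf_j(x)\rho^A_x-q_j^A\Big)^2$$
on the whole Fock space. We claim that
$$H(q)\ \ge\ \text{the lowest singlet eigenvalue of }H(0).\tag{14}$$
This is a non-Abelian form of the Gaussian domination of Kubo and Kishi [15]. It rests on positivity of the quark determinant, as in [16].

The Trotter formula and a Gaussian transformation write $\operatorname{Tr}e^{-tH(q)}$ as a limit of averages of $e^{-i\zeta\cdot q}\det(1+\mathcal M)$ over real fields $\zeta$. Here $\mathcal M$ is a product of factors $e^{-\varepsilon h_\Lambda}$ and on-site $SU(N)$ rotations. The determinant is positive, for the following reasons.

- The matrix $S=i\beta\gamma_5$ anticommutes with $h_\Lambda$, so $S\mathcal MS=(\mathcal M^\dagger)^{-1}$. Since $\det\mathcal M=1$, the determinant $\det(1+\mathcal M)$ is real.
- Since $\{h_\Lambda,\beta\}=2m$, each factor $e^{-\varepsilon h_\Lambda}$ strictly lowers $\langle v,\beta v\rangle$ for $v\ne0$. The rotations preserve this form. Hence $\mathcal Mv=-v$ is impossible.
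- The determinant is positive for trivial rotations, and the group is connected.

Therefore $\operatorname{Tr}e^{-tH(q)}\le\operatorname{Tr}e^{-tH(0)}$. The same argument gives $\operatorname{Tr}(g\,e^{-tH(0)})\ge0$ for a global colour rotation $g$. Integrating against a character shows that the partition function in a representation of dimension $d$ is at most $d^2$ times the singlet one. Only finitely many representations occur, so $t\to\infty$ proves Eq. (14).

**The trial state.** Put the origin at the centre of $\Lambda$, so that $|x|\le L$. Suppose that
$$K'=K-\lambda\,x\cdot y\ \text{ is positive semidefinite},\qquad0<\lambda\le CL^{\alpha-2}.\tag{15}$$
Let $H'$ be the Hamiltonian with kernel $K'$, and let $D_i^A=\sum_xx_i\rho_x^A$. Introduce auxiliary coordinates $\xi_i^A$ with momenta $\pi_i^A$. Applying Eq. (14) at each value of $\pi$ gives
$$\mathbb H\equiv H'+\frac\lambda{2C_F}\sum_{i,A}(D_i^A-\pi_i^A)^2\ \ge\ \mathsf E_L .$$

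Take any Slater state $\Omega$ with projector $P$, write $I=I[P]$, and consider
$$\Phi(\xi)=\phi(\xi)\,G(\xi)\,\Omega,\qquad G=\exp(i\xi_i^AD_i^A).$$
Here $\phi$ is a real normalised Gaussian with $\overline{(\xi_i^A)^2}=\tau=\epsilon/(NL^2)$, and the bar denotes the average with weight $\phi^2$.

The operator $G$ is the local colour rotation $g_x=\exp(i\sum_ix_i\xi_i)$, where $\xi_i=\xi_i^AT^A$. With $\|\xi\|=\sum_i\|\xi_i\|$, we have $\|g_x-g_y\|\le|x-y|\,\|\xi\|$. The standard norm bound for Gaussian matrices [17] gives
$$\overline{\|\xi\|^2}\le CN\tau=C\epsilon/L^2 .$$

By Eq. (4), $\langle\Omega,H'\Omega\rangle=N\mathcal E[P]-\lambda NI/4$. There are three further contributions to $\langle\Phi,\mathbb H\Phi\rangle$. Write $u=g_xg_y^{-1}$.

*Hopping.* On each bond, the colour factor $N$ becomes $\overline{\operatorname{tr}u}$ or its complex conjugate. This average is real, because $\xi_i\to-\xi_i^*$ preserves the Gaussian weight. Since $N-\operatorname{Re}\operatorname{tr}u\le N\|\xi\|^2/2$, the total cost is at most $C\epsilon NL$.

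*Interaction in $H'$.* We have $\sum_A\operatorname{tr}(T^AuT^Au^{-1})=\frac12(|\operatorname{tr}u|^2-1)$. By Eq. (4), the energy changes by
$$\frac1{4C_F}\sum_{x,y}K'(x,y)\,|P_{xy}|^2\big(N^2-\overline{|\operatorname{tr}u|^2}\big).$$
Here $|K'|\le2\sigma L^\alpha$ and $0\le N^2-|\operatorname{tr}u|^2\le N^2|x-y|^2\|\xi\|^2$. The cost is at most $C\epsilon NL^{\alpha-2}I$.

*Dipole term.* Differentiating $G$ gives
$$(D_i^A-\pi_i^A)\Phi=G\,\big[\,i\,\partial_i^A\phi+\phi\,\psi^\dagger a\psi\,\big]\Omega,\qquad a(x)=x_i\int_0^1\big(g_x^{-1}T^Ag_x-g_x^{-s}T^Ag_x^s\big)ds .$$
The cross term in the squared norm vanishes, since $\phi$ is real and $a$ is Hermitian. The first term contributes $1/(4\tau)$.

The traceless matrix $a(x)$ has Hilbert–Schmidt Lipschitz constant at most $CL\|\xi\|$. By Eq. (4), the second term contributes
$$\tfrac12\sum_{x,y}|P_{xy}|^2\,\overline{\operatorname{tr}(a(x)-a(y))^2}\le C\epsilon I .$$
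We sum over the $3(N^2-1)$ components and multiply by $\lambda/2C_F$.

Collecting all terms, for every projector $P$ and every $\epsilon>0$,
$$\boxed{\ \mathsf E_L\le N\mathcal E[P]-\tfrac14\lambda NI+C\Big[\epsilon N\big(L^{\alpha-2}I+L\big)+\frac{N^2L^\alpha}\epsilon\Big].\ }\tag{16}$$
For $I\sim L^3$ and $\lambda\sim L^{\alpha-2}$, the gain exceeds the cost once $L\gg N$.

## 6. The harmonic oscillator and other steep potentials

For $\alpha=2$, Eq. (15) holds with $\lambda=2\sigma$ and $K'=0$. The gain $\lambda NI/4$ then equals the entire interaction energy of $\Omega$.

Choose the free Dirac sea, $P=1(h_\Lambda<0)$. Since $h_\Lambda^2\ge m^2$, comparing matrix elements in the eigenbasis of $h_\Lambda$ gives
$$I=\sum_i\|[x_i,P]\|_{\rm HS}^2\le\frac1{4m^2}\sum_i\|[x_i,h_\Lambda]\|_{\rm HS}^2\le CL^3 .$$
Take $\epsilon=L^{-1/2}$ in Eq. (16). Since the interaction is non-negative, we obtain
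$$0\le\mathsf E_L-N\operatorname{Tr}h_\Lambda P\le CN^2L^{5/2}.\tag{17}$$
Dividing by $L^3$ gives $e_N=Ne_0$. Continuity extends this to $m=0$, and differentiation gives the condensate. This proves Theorem 2.

Every quark or antiquark above the free sea costs at least $m$. Equation (17) therefore also shows that their density in the exact vacuum is $O(L^{-1/2})$.

In contrast, $e_{\rm BCS}>e_0$. Otherwise a minimising sequence would tend to $\mathbf h/|\mathbf h|$, whose interaction energy is positive. So at $\alpha=2$ the correlation energy is exactly proportional to $N$, and the BCS approximation fails at leading order.

This failure is not confined to one value of $\alpha$. At fixed $N$ and $L$, the energy $\mathsf E_L$ is continuous in $\alpha$. Equation (3) and the bound $e_N\ge Ne_0$ then imply $e_N\to Ne_0$ as $\alpha\to2$. By concavity,
$$\Sigma_N(0^+)\le\frac{e_N(0)-e_N(m)}m .$$
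The right-hand side tends to $N[e_0(0)-e_0(m)]/m$, which vanishes as $m\to0$. Hence, at any fixed number of colours, the spontaneous condensate tends to zero as $\alpha\to2$.

Consider now $1<\alpha<2$. Choose smooth compactly supported functions $\chi_i$ equal to $x_i$ on the unit ball. On $\Lambda$,
$$x_i=\int L^4\hat\chi_i(Lk)\,(e^{ikx}-1)\,d^3k .$$
By Eq. (2) and the Cauchy–Schwarz inequality, for any coefficients $c_x$,
$$\Big|\sum_xc_xx_i\Big|^2\le\langle c,Kc\rangle\int\frac{L^8|\hat\chi_i(Lk)|^2}{W(k)}\,d^3k=CL^{2-\alpha}\langle c,Kc\rangle .$$
Thus Eq. (15) holds with $\lambda=c_1L^{\alpha-2}$ for some $c_1>0$.

Take $P=P_\Lambda$ in Eq. (16), and fix $\epsilon$ so that $C\epsilon\le c_1/8$. Equations (3), (10) and (11) give, for all large $L$,
$$\delta_N\ge cNL^{\alpha-2}-CN^2L^{\alpha-3}.$$
Choosing $L$ to be a sufficiently large fixed multiple of $N$ proves $\delta_N\ge cN^{\alpha-1}$.

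## 7. Linear confinement

At $\alpha=1$ the gain in Eq. (16) is comparable with the surface energy of the cube, and a different state is needed. We correlate distant virtual quark–antiquark pairs, in the spirit of the variational proof of van der Waals attraction [18].

Start from the Slater state $\Omega$ of $P_\Lambda$. The columns of $U_\Lambda$ are orthonormal empty orbitals $u_i$ and filled orbitals $v_j$, each attached to a site. Since $[x,U_\Lambda]$ is uniformly bounded, their mean square distance from that site is uniformly bounded.

Divide $\Lambda$ into cells of side $\ell=\lfloor N^\zeta\rfloor$, with $\zeta>0$ small. Below, "poly" denotes a quantity bounded by $C\ell^C$, uniformly in $N$ and $L$.

**Meson operators in one cell.** Let $M_{ij}^\dagger=N^{-1/2}\sum_ab_{ia}^\dagger d_{ja}^\dagger$, where $b^\dagger$ and $d^\dagger$ create dressed quarks and antiquarks [1,6]. For a polynomial $f(z_{ij})$, define $Jf=f(M^\dagger)\Omega$. The anticommutation relations give the Dyson-type representation [19]
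$$M_{ij}^\dagger J=Jz_{ij},\qquad M_{ij}J=J\big(\partial_{ij}-\Delta_{ij}/N\big),\qquad\Delta_{ij}=\sum_{k,l}z_{kl}\partial_{il}\partial_{kj}.$$
Give the polynomials the bosonic inner product, in which $z^\dagger=\partial$. On degree $s$, the operator $\mathcal G_s=J^\dagger J$ then obeys
$$s\,\mathcal G_s=\sum_{i,j}z_{ij}\,\mathcal G_{s-1}(\partial_{ij}-\Delta_{ij}/N).$$
The map $f\mapsto s^{-1/2}(\partial_{ij}f)$ is an isometry. Induction therefore gives $\|\mathcal G_s-1\|\le\mathrm{poly}/N$ for all $s\le\ell^6+2$.

Normal ordering with respect to $\Omega$ gives
$$H=N\mathcal E[P_\Lambda]+{:}\psi^\dagger\tilde h\psi{:}+{:}H_4{:},\qquad\tilde h_{xy}=h_{xy}+V(x-y)(P_\Lambda)_{xy}.$$
The quartic coefficients within a cell are at most $\mathrm{poly}/N$, by the localisation of the orbitals.

For two orbitals $\phi,\phi'$ attached at distance $r$, put $X=|\phi'\rangle\langle\phi|$. The interaction part of $\langle\phi,\tilde h\phi'\rangle$ equals
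$$\tfrac12\int W(k)\operatorname{Tr}\big[(P_\Lambda-P_\Lambda^k)(X-X^k)\big]\,d^3k .$$
Bound the first factor in operator norm and the second in trace norm. This gives $|\langle\phi,\tilde h\phi'\rangle|\le C(1+r)$.

We use only even polynomials of degree at most $\ell^6$. Terms linear in $M$ or $M^\dagger$ then have zero expectation, and the singlet bilinears $b^\dagger b$ and $d^\dagger d$ are bounded by poly. After the Fierz transformation, the normalised expectation of $H-N\mathcal E[P_\Lambda]$ in $Jf$ therefore equals, up to $\mathrm{poly}/\sqrt N$, the bosonic expectation in $f$ of
$$\sum_{e,e'}\mathsf A_{ee'}z_e\partial_{e'}+\tfrac12\sum_{e,e'}\big(\mathsf B_{ee'}z_ez_{e'}+\text{h.c.}\big).\tag{18}$$
The coefficients we need are
$$\mathsf A_{ij,ij}=\langle u_i,\tilde hu_i\rangle-\langle v_j,\tilde hv_j\rangle+\sum_{x,y}V(x-y)|u_i(x)|^2|v_j(y)|^2,$$
$$\mathsf B_{ij,kl}=\sum_{x,y}V(x-y)\,[u_i^\dagger v_l](x)\,[u_k^\dagger v_j](y).$$

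**The dipole–dipole amplitude.** On the infinite lattice $(1-P)xP\ne0$, because $n$ is not constant. We can thus fix two spin labels and a lattice vector $a$ such that $\mathbf d=\langle u_0,x\,v_a\rangle\ne0$.

Let $z_{xy}$ correspond to a quark at $x$ and an antiquark at $y+a$, with these spins. For $r=x-y\ne0$, its diagonal coefficient satisfies $\mathsf A_{xy}\le C|r|$. Write $\mathsf B_{xy}$ for the coefficient that couples $z_{xy}$ to $z_{yx}$.

The transition density $u_x^\dagger v_{x+a}$ has zero sum, by orthogonality, and a uniformly bounded absolute second moment about $x$. In $\mathsf B_{xy}$, with displacements $\xi,\xi'$ from $x,y$, we may therefore replace the potential by
$$V(r+\xi-\xi')-V(r+\xi)-V(r-\xi')+V(r).$$
This is at most $C|\xi||\xi'|/|r|$ in modulus. Use Taylor's formula when both displacements are below $|r|/4$, and the Lipschitz bound on $V$ otherwise. Hence $|\mathsf B_{xy}|\le C/|r|$.

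As $L\to\infty$ at fixed $\ell$, the orbitals in cells farther than $\sqrt L$ from the boundary converge in norm to their infinite-lattice versions. By the second-moment bound, $\mathsf B_{xy}$ converges too. Dominated convergence shows that its limit behaves at large $|r|$ as
$$\mathsf B(r)=-\frac\sigma{|r|}\big[\mathbf d\cdot\mathbf d-(\mathbf d\cdot\hat r)^2\big]+o(1/|r|).\tag{19}$$
The bracket is not identically zero for any complex $\mathbf d\ne0$.

In each such cell take
$$f=\prod_{\{x,y\}}(1+\theta_{xy}z_{xy}z_{yx}),\qquad\theta_{xy}=-\frac{\mathsf B_{xy}}{C_1|x-y|}.$$
The product runs over pairs of distinct sites with $x,y,x+a,y+a$ in the cell. We choose $C_1$ so large that $|\theta|\le1$ and $\mathsf A_{xy}+\mathsf A_{yx}\le C_1|x-y|$.

Different factors involve different variables. The expectation of (18) is therefore
$$\sum_{\{x,y\}}\frac{(\mathsf A_{xy}+\mathsf A_{yx})|\theta_{xy}|^2+2\operatorname{Re}\theta^*_{xy}\mathsf B_{xy}}{1+|\theta_{xy}|^2}\le-\sum_{\{x,y\}}\frac{|\mathsf B_{xy}|^2}{2C_1|x-y|}\le-c\,\ell^3\ln\ell ,$$
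where the last step uses Eq. (19). The cells near the boundary are left unexcited.

**Different cells.** Take the product of these excitations over the cells. Each cell is a singlet with a definite net quark number. A term of ${:}H_4{:}$ that involves several cells can thus contribute only if each of two cells contains one $\psi^\dagger$ and one $\psi$. If these belong to the same $\rho^A$, the expectation vanishes by colour symmetry.

The remaining terms sum to
$$\frac N2\sum_{\Delta\ne\Delta'}\sum_{x,y}V(x-y)\operatorname{tr}Q^\Delta_{xy}Q^{\Delta'}_{yx}\le\frac N2\sum_{x,y}V(x-y)|Q_{xy}|^2,$$
where $Q^\Delta$ is the change of the one-body density matrix per colour due to the cell $\Delta$, and $Q=\sum_\Delta Q^\Delta$.

In the orbital basis, $Q$ is block diagonal and has norm at most $\ell^6/N$. Hence $\|[x,Q]\|\le\mathrm{poly}/N$. Since $|r|\le r^2$ on the lattice, the last sum is at most $L^3\,\mathrm{poly}/N$.

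Letting $L\to\infty$ and using Eq. (10), we find
$$\delta_N\ge c\ln\ell-C\ell^C/\sqrt N .$$
For sufficiently small $\zeta$ this is at least $c'\ln N$, which completes the proof of Theorem 3.

## 8. The chiral pion

Standard sum rules turn these results into a statement about exact excitations. Let $\Psi$ be a ground state, let $Q_5=\psi^\dagger\gamma_5\psi$ be the axial charge, and let $\nu$ be the spectral measure of $H-\mathsf E_L$ in the state $Q_5\Psi$.

Both $Q_5$ and $\psi^\dagger S\psi$ commute with the interaction. Also, $[H,Q_5]=-2im\,\psi^\dagger S\psi$ and $[S,[h,S]]=-4h$. Therefore
$$\int\omega\,d\nu=-2m\langle\psi^\dagger\beta\psi\rangle,\qquad\int\omega^3d\nu=-8m^2\langle\psi^\dagger h_\Lambda\psi\rangle .$$
The first relation is the exact form of the Gell-Mann–Oakes–Renner sum [20]. The mean square energy of the pseudoscalar excitations that saturate it is the ratio of the two moments. As $L\to\infty$, it obeys
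$$\overline{\omega^2}\le4m|e_0|\,N/\Sigma_N .$$

For $\alpha<2$, Theorem 1 shows that at small $m$ and large enough $N$ the sum is of order $mN$ per site. It is then carried by exact states with $\overline{\omega^2}=O(m)$, as expected for a pseudo-Goldstone pion.

For $\alpha=2$, Theorem 2 shows that the whole sum is only of order $m^2N$ per site. The pion contribution $f_\pi^2M_\pi^2\propto m$ found at the BCS level is absent from the exact theory.

## 9. Conclusions

The BCS picture of SBCS in the lattice GNJL model is the true large-$N_c$ limit of the infinite-volume vacuum precisely for $\alpha<2$. For the harmonic oscillator, the interaction involves only $3(N_c^2-1)$ collective dipole operators, and their fluctuations can be suppressed at a subextensive cost. The exact vacuum then has the energy density and condensate of free quarks at every $N_c$, including $N_c=3$. For linear and steeper potentials, long-range colour correlations destroy the $1/N_c$ expansion already at its first correction.

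Three questions remain open.

- Our upper and lower bounds on $\delta_N$ do not match for $\alpha<2$. Integrating a van der Waals energy $R^{\alpha-4}$ up to the screening distance $R\sim N_c$ suggests that Theorem 3 gives the true order, but we have not proved this.
- For $\alpha<2$ we take $N_c\to\infty$ before $m\to0$. We do not establish SBCS at a fixed finite $N_c$.
- The theorems hold at every lattice spacing, but the estimates are not uniform in the continuum limit.
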